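\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sc}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\GS}{\hat{G}_{\Sc}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\defbold}{\textbf}
\newcommand{\ssl}{/\!\!/}
\newcommand{\inv}{^{-1}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[A short classification of t.d.l.c. completions]{A short proof of the classification of totally disconnected, locally compact completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reid and Wesolek showed that a homomorphism with dense image from a group $G$ to a totally disconnected locally compact group $H$ is a uniform completion of $G$, and that the preimage of one compact open subgroup determines $H$ up to a compact normal subgroup. We give a short proof of both statements, including the existence of the completions. Inverses in a completion are obtained from compactness, and all the maps in the two statements are instances of one formula. The only theorems used are those of Tychonoff and van Dantzig.
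\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose that a homomorphism $\phi$ from a group $G$ to a profinite group $H$ has dense image. Then $H$ is an inverse limit of finite quotients of $G$, for a simple reason: $H$ is the limit of the groups $H/L$ with $L$ open and normal, and density identifies $H/L$ with $G/\phi\inv(L)$.

If $H$ is only totally disconnected and locally compact (\tdlc), its compact open subgroups need not be normal, and the finite quotients give way to coset spaces. Reid and Wesolek \cite{RW} nevertheless classified the homomorphisms with dense image in this setting. They compare left and right Cauchy filters so as to apply Bourbaki's criterion for a completion to be a group, and they find compact open subgroups by means of profinite completions. They then extend $\phi$ to the completion by a limiting argument.

The aim of this note is to show that the profinite argument is almost enough, once two changes are made. First, we never compute an inverse. The completion is visibly a locally compact monoid with a dense subgroup, and compactness makes it a topological group. Second, we define maps \emph{into} the completion, where they can be written down one coordinate at a time. A single such map gives both the classification and the comparison of different completions.

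The other established approach is through permutation groups. It goes back to Schlichting \cite{Sch} and Belyaev \cite[\S7]{Bel}; see also \cite{Tz,KLQ,SW}. The shortest version known to us is that of Anantharaman-Delaroche \cite[Proposition~3.11]{AD}, for discrete $G$ and injective $\phi$. It identifies $H$ with the closure of $G$ among the self-maps of a union of coset spaces, and it rests on a separate theorem that this closure is a locally compact permutation group. To reach the statements below by that route, one must still identify the closure with a uniform completion (compare \cite[\S2]{KLQ}) and construct the maps between completions. One can also quote Weil's theorem \cite{Weil} that a locally precompact group has a locally compact completion, but that theorem contains the existence problem. The proof given here needs no permutation model, no comparison of left and right uniformities, and no theorem on completing groups or extending maps.

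The results are those of \cite{RW}, and the separate ingredients of our proof have precedents. The Schlichting completion is described as an inverse limit of coset spaces in \cite[\S3]{KLQ}, where the group law comes from the permutation model. The product formula \eqref{eq:product} is used by Kropholler \cite{Kro} and Reid \cite{Reid}, who construct inverses algebraically. Our argument for inverses adapts the standard proof that the units of a compact monoid form a compact group; see \cite{HM}. The bijection of coset spaces behind \eqref{eq:pi} appears in \cite[\S3]{SW}, and the use of a compact image to prove openness appears in \cite{KLQ} and \cite{RW}. Our contribution is to combine these so that nothing else is needed.

\subsection{Statement of results}

Throughout, $G$ is a topological group, possibly discrete. We follow the terminology of \cite{RW}.

\begin{defn}
A \defbold{completion map} is a continuous homomorphism $\phi:G\to H$ such that $H$ is a \tdlc group and $\phi(G)$ is dense.
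\end{defn}

Recall that subgroups are \defbold{commensurate} if their intersection has finite index in each.

\begin{defn}
A \defbold{$G$-stable local filter} is a non-empty set $\Sc$ of pairwise commensurate open subgroups of $G$ that is closed under conjugation, under finite intersections, and under passing to overgroups of finite index.
\end{defn}

Such a filter defines a right uniformity on $G$. Let $\GS$ be the completion of this uniform space and $\beta_{\Sc}:G\to\GS$ the canonical map. We prove the following three results, which are parts (1) and (2) of Theorem~3.9, Theorem~4.3 and Theorem~5.4 of \cite{RW}.

\begin{thm}[see Theorem~\ref{thm:existence}]
For every $G$-stable local filter $\Sc$, the space $\GS$ is a \tdlc group and $\beta_{\Sc}$ is a completion map. Taking preimages is a bijection from the compact open subgroups of $\GS$ to $\Sc$.
\end{thm}

\begin{thm}[see Theorem~\ref{thm:classification}]
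Let $\phi:G\to H$ be a completion map. The preimages of the compact open subgroups of $H$ form a $G$-stable local filter $\Sc$, and exactly one isomorphism of topological groups $\psi:\GS\to H$ satisfies $\psi\circ\beta_{\Sc}=\phi$.
\end{thm}

An open subgroup $U$ that is commensurate with its conjugates lies in a largest and a smallest $G$-stable local filter. These give the Belyaev completion $\beta_U:G\to\hat{G}_U$ and the Schlichting completion $\beta_{G/U}:G\to G\ssl U$, respectively.

\begin{thm}[see Theorem~\ref{thm:sandwich}]
Let $\phi:G\to H$ be a completion map and let $U$ be the preimage of a compact open subgroup of $H$. There are unique continuous homomorphisms
\[
\hat{G}_U\xrightarrow{\ \psi_1\ }H\xrightarrow{\ \psi_2\ }G\ssl U
\]
with $\psi_1\circ\beta_U=\phi$ and $\psi_2\circ\phi=\beta_{G/U}$. Both are quotient maps with compact kernel.
\end{thm}

\section{Preliminaries}

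Topological groups are Hausdorff, and a \defbold{quotient map} is a continuous, open, surjective homomorphism. We write $\U(H)$ for the set of compact open subgroups of $H$. The phrase ``by density'' refers to the fact that continuous maps into a Hausdorff space are equal if they agree on a dense set. Besides elementary topology and Tychonoff's theorem, we use only the following.

\begin{thm}[van Dantzig; see {\cite[Theorem~7.7]{HR}}]
Every identity neighborhood in a \tdlc group contains a compact open subgroup.
\end{thm}

\subsection{Uniformities}

Let $\Sc$ be a $G$-stable local filter. Its right uniformity has the basic entourages $\{(g,h)\mid gh\inv\in V\}$ for $V\in\Sc$, so a proper filter on $G$ is Cauchy when it contains a right coset of every $V\in\Sc$. By definition \cite[II.3.7]{Bou}, $\GS$ is the set of minimal Cauchy filters, two of which are $V$-close when they contain the same right coset of $V$. The point $\beta_{\Sc}(g)$ is the filter generated by the cosets $Vg$.

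We put this definition into coordinates. Call a family $x=(x_V)_{V\in\Sc}$, with $x_V$ a right coset of $V$, \defbold{coherent} if $x_W\subseteq x_V$ whenever $W\le V$. Any two members of a proper filter meet, so a Cauchy filter contains just one right coset of each $V$, and these cosets form a coherent family. Conversely, a coherent family generates a Cauchy filter, which lies in every Cauchy filter containing the family. The minimal Cauchy filters therefore correspond exactly to the coherent families, and
\[
\GS=\Big\{x\in\prod_{V\in\Sc}V\backslash G \;\Big|\; x\text{ is coherent}\Big\},
\qquad \beta_{\Sc}(g)=(Vg)_{V\in\Sc},
\]
with the topology induced from the product of the discrete spaces $V\backslash G$.

\section{The construction of completions}

Fix a $G$-stable local filter $\Sc$ and write $\beta:=\beta_{\Sc}$. In this section a \defbold{coset} is a set $A=Vg$ with $V\in\Sc$ and $g\in G$. For such a coset, put
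\[
B(A):=\{x\in\GS\mid x_V=A\}.
\]

\begin{lem}\label{lem:space}
The space $\GS$ is Hausdorff and totally disconnected, and the sets $B(A)$ form a base of compact open sets. The map $\beta$ is continuous with dense image, $\beta\inv(B(A))=A$, and $B(A)=\ol{\beta(A)}$.
\end{lem}

\begin{proof}
Each coherence condition involves only two coordinates, so $\GS$ is a closed subspace of a product of discrete spaces. The sets $B(A)$ are clopen, and they form a base because $x_{V\cap W}$ determines $x_V$ and $x_W$. The preimage of $B(A)$ is $A$, which is open and non-empty. Hence $\beta$ is continuous with dense image, and $\beta(A)=\beta(G)\cap B(A)$ is dense in $B(A)$.

Let $A=Vg$ and $W\in\Sc$. For $x\in B(A)$, the coset $x_W$ meets $A$, as both contain $x_{V\cap W}$. At most $|V:V\cap W|$ right cosets of $W$ meet $A$. Thus $B(A)$ is closed in a product of finite sets, so it is compact.
\end{proof}

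\begin{thm}\label{thm:existence}
For every $G$-stable local filter $\Sc$, the following hold.
\begin{enumerate}[(1)]
\item The space $\GS$ has a unique topological group structure making $\beta$ a homomorphism. With this structure, $\beta$ is a completion map.
\item The map $V\mapsto B(V)=\ol{\beta(V)}$ is a bijection $\Sc\to\U(\GS)$, with inverse $R\mapsto\beta\inv(R)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), let $x,y\in\GS$ and $V\in\Sc$. If $x_V=Va$, then $V^x:=(x_V)\inv x_V=a\inv Va$ belongs to $\Sc$. Writing $y_{V^x}=V^xb$, define
\begin{equation}\label{eq:product}
(xy)_V:=x_V\,y_{V^x}=Va\cdot a\inv Vab=Vab.
\end{equation}
If $W\le V$, then $x_W\subseteq x_V$ and hence $W^x\le V^x$, so the family $xy$ is coherent. Each coordinate of $xy$ is a locally constant function of $(x,y)$, so this product is continuous. Formula \eqref{eq:product} gives $\beta(g)\beta(h)=\beta(gh)$. By density, the product is associative with identity $1:=\beta(1)$, and it is the only continuous product for which $\beta$ is multiplicative.

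Now let $A=Vg$ be a coset. Then $A\inv=(g\inv Vg)g\inv$ is also a coset, so
\[
D:=\{(x,y)\in B(A)\times B(A\inv)\mid xy=yx=1\}
\]
is compact. The projection $D\to B(A)$ has closed image containing $\beta(A)$, so it is surjective. It is injective because inverses in a monoid are unique. It is therefore a homeomorphism, which says that inversion is defined and continuous on $B(A)$. These open sets cover $\GS$, so $\GS$ is a topological group. Lemma~\ref{lem:space} gives the rest of (1).

For (2), the compact open set $B(V)$ is the closure of the subgroup $\beta(V)$, so it is a subgroup, and its preimage is $V$. Any $R\in\U(\GS)$ contains some $B(V)$, necessarily with finite index. Then $W:=\beta\inv(R)$ contains $V$ with finite index, so $W\in\Sc$. As $R$ is clopen and $\beta(G)$ is dense, $R=\ol{\beta(W)}=B(W)$.
\end{proof}

\section{Classification and factorization}

For a completion map $\phi:G\to H$, set
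\[
\Sc_\phi:=\{\phi\inv(L)\mid L\in\U(H)\},
\qquad L_V:=\ol{\phi(V)}\quad(V\in\Sc_\phi).
\]
If $V=\phi\inv(L)$ with $L\in\U(H)$, then $L_V=L$, since $L$ is clopen and $\phi(G)$ is dense.

\begin{lem}\label{lem:filter}
The set $\Sc_\phi$ is a $G$-stable local filter.
\end{lem}

\begin{proof}
The set $\U(H)$ is non-empty, consists of pairwise commensurate subgroups, and is closed under conjugation and finite intersections. These properties pass to preimages. If $V\in\Sc_\phi$ and $W=\bigcup_{i=1}^nVw_i$ is a subgroup, then $\ol{\phi(W)}=\bigcup_{i=1}^nL_V\phi(w_i)$ is a compact open subgroup with preimage $W$.
\end{proof}

The next proposition supplies every map in the two remaining theorems.

\begin{prop}\label{prop:key}
Let $\phi:G\to H$ be a completion map and let $\Sc\subseteq\Sc_\phi$ be a $G$-stable local filter. There is a unique continuous homomorphism $\pi:H\to\GS$ with $\pi\circ\phi=\beta_{\Sc}$. It is a quotient map, and its kernel is the compact group $\bigcap_{V\in\Sc}L_V$.
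\end{prop}

\begin{proof}
For $h\in H$ and $V\in\Sc$, define
\begin{equation}\label{eq:pi}
\pi(h)_V:=\phi\inv(L_Vh).
\end{equation}
The open set $L_Vh$ contains some $\phi(g)$, and then $\pi(h)_V=Vg$. The family $\pi(h)$ is coherent, each of its coordinates is locally constant in $h$, and $\pi\circ\phi=\beta_{\Sc}$. So $\pi$ is continuous, and by density it is a homomorphism and is unique. We have $\pi(h)_V=V$ exactly when $h\in L_V$, which gives the kernel.

Fix $V\in\Sc$. The set $\pi(L_V)\subseteq B(V)$ is compact and contains $\beta_{\Sc}(V)$, so it equals $B(V)$. The induced continuous bijection from the compact group $L_V/\ker\pi$ to $B(V)$ is a homeomorphism. As $L_V$ and $B(V)$ are open subgroups, $\pi$ is an open map. Its image is a dense open subgroup of $\GS$, hence all of $\GS$.
\end{proof}

\begin{thm}\label{thm:classification}
Let $\phi:G\to H$ be a completion map and put $\Sc:=\Sc_\phi$. Exactly one isomorphism of topological groups $\psi:\GS\to H$ satisfies $\psi\circ\beta_{\Sc}=\phi$.
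\end{thm}

\begin{proof}
The quotient map $\pi$ of Proposition~\ref{prop:key} has kernel $\bigcap\U(H)$, which is trivial by van Dantzig's theorem. Take $\psi:=\pi\inv$. It is unique by density.
\end{proof}

The factorization criterion \cite[Proposition~4.1]{RW} is the main step in the original proof of Theorem~\ref{thm:classification}. We have no need of it, but it now follows easily.

\begin{cor}
Let $\phi:G\to H$ be a continuous homomorphism to a \tdlc group and let $\Sc$ be a $G$-stable local filter. Then $\phi=\psi\circ\beta_{\Sc}$ for a continuous homomorphism $\psi:\GS\to H$ if and only if each open subgroup of $H$ contains $\phi(V)$ for some $V\in\Sc$.
\end{cor}

\begin{proof}
If $\psi$ exists, the preimage under $\psi$ of an open subgroup contains some $B(V)$, so the condition holds. Conversely, by van Dantzig's theorem the condition persists when $H$ is replaced by $\ol{\phi(G)}$. By Theorem~\ref{thm:classification} we may then assume that $\phi=\beta_{\mathcal{T}}$, where each $W\in\mathcal{T}$ contains some $V\in\Sc$. Let $\psi(x)_W$ be the right coset of $W$ containing $x_V$; by coherence, it does not depend on the choice of $V$. This defines a continuous map with $\psi\circ\beta_{\Sc}=\beta_{\mathcal{T}}$, which is a homomorphism by density.
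\end{proof}

\section{The two extreme completions of a Hecke pair}

Let $(G,U)$ be a \defbold{Hecke pair}, meaning that $U$ is an open subgroup commensurate with each of its conjugates. Write $[U]$ for the set of closed subgroups commensurate with $U$. These are all open, since a closed subgroup of finite index in $U$ is open. Write $\Sc_{G/U}$ for the set of members of $[U]$ that contain an intersection of finitely many conjugates of $U$. Directly from the definitions, $[U]$ and $\Sc_{G/U}$ are $G$-stable local filters, and every $G$-stable local filter $\Sc$ with $U\in\Sc$ satisfies
\begin{equation}\label{eq:between}
\Sc_{G/U}\subseteq\Sc\subseteq[U].
\end{equation}

\begin{defn}
The \defbold{Belyaev completion} $\beta_U:G\to\hat{G}_U$ and the \defbold{Schlichting completion} $\beta_{G/U}:G\to G\ssl U$ are the completions with respect to $[U]$ and $\Sc_{G/U}$, respectively.
\end{defn}

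\begin{thm}\label{thm:sandwich}
Let $\phi:G\to H$ be a completion map and let $U\in\Sc_\phi$. Then $(G,U)$ is a Hecke pair, and there are unique continuous homomorphisms $\psi_1:\hat{G}_U\to H$ and $\psi_2:H\to G\ssl U$ with $\psi_1\circ\beta_U=\phi$ and $\psi_2\circ\phi=\beta_{G/U}$. Both are quotient maps with compact kernel.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:filter}, $(G,U)$ is a Hecke pair and \eqref{eq:between} holds for $\Sc:=\Sc_\phi$. Proposition~\ref{prop:key}, applied to $\phi$ and $\Sc_{G/U}$, gives $\psi_2$. Theorem~\ref{thm:existence} shows that $\beta_U$ is a completion map with $\Sc_{\beta_U}=[U]$, so the proposition also applies to $\beta_U$ and $\Sc$. Composing the resulting map $\hat{G}_U\to\GS$ with the isomorphism of Theorem~\ref{thm:classification} gives $\psi_1$. Both maps are unique by density.
\end{proof}

\end{document}
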